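\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\O}{\mathcal{O}}

\title{The Optimal Uniform Exponent for Tunnelling through KAM Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how long a KAM torus holds back a quantum particle. For a particle on the circle, driven by a time-periodic analytic potential, we prove that the amplitude for crossing an analytic Diophantine torus in time $t$ is at most
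\[
(1+|t|)\,e^{-c/\sqrt h}.
\]
This holds for every small value of the Planck constant $h$, uniformly in the potential, and the power $1/2$ does not depend on the Diophantine exponent. This power is the best possible for a uniform estimate: when $h=2/m^2$, an analytic potential tending to $0$ carries a plane wave entirely across the torus in time $e^{C/\sqrt h}$. We also attach to each Bohr-Sommerfeld level near the torus a quasimode with error $e^{-c/\sqrt h}$, both for driven systems and for Schr\"odinger operators on $\T^2$. This improves the exponent given by Popov's normal form, and is again optimal in the driven case.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{invariant tori} of Kolmogorov, Arnold and Moser are the basic obstruction to transport in classical mechanics. For a periodically driven particle on the circle, with Hamiltonian
\[
\tfrac12\xi^2+V(q,t),
\]
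one such torus cuts the phase space in two, and no trajectory ever passes from one side to the other. A quantum particle does pass. This is an instance of \emph{dynamical tunnelling} \cite{DH}, and the strength of KAM tori as quantum barriers has been investigated in physics since the work of Geisel, Radons and Rubner \cite{GRR}. By analogy with a potential barrier, one might expect a rate $\O(e^{-c/h})$. However, resonances are observed to enhance tunnelling by many orders of magnitude, even very close to integrability; see \cite{BSU} and the recent review \cite{Sh}.

The rigorous results come from quasimodes. Lazutkin \cite{La} and Colin de Verdi\`ere \cite{CdV} associated quasimodes with KAM tori, with errors smaller than any given power of $h$; see also Asch and Knauf \cite{AK} for periodic potentials. For analytic operators, Popov \cite{Po} built a quantum Birkhoff normal form in Gevrey classes and reached the precision
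\begin{equation}\label{eq:popov}
\O\big(\exp(-c\,h^{-1/\nu})\big).
\end{equation}
The index $\nu$ grows with the Diophantine exponent $\tau$ of the tori. In the version given in \cite{Go}, for Gevrey-$s$ symbols in dimension $n\geq2$, it is $\nu=s(\tau+n+1)$, which exceeds $4$. This normal form underlies the later works \cite{Go,GH}, and it was extended to weaker non-resonance conditions in \cite{YGL}. It leaves a wide gap between \eqref{eq:popov} and $e^{-c/h}$, and hence the following question. Which power of $h$ is guaranteed, for all small $h$, by the presence of an analytic KAM torus?

We answer this question for the driven particle: the power is exactly $1/2$. It is not dictated by the classical small divisors, but by the number of integer points that a convex curve can carry. The extremal curve is a parabola, and it corresponds to the \emph{quantum resonances} found by Izrailev and Shepelyanskii \cite{IS} for the kicked rotor.

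Let us be precise about the scope of these results. Optimality is meant as in Nekhoroshev theory: the estimate is uniform over a ball of analytic potentials, and the potential which saturates it depends on the small parameter. We do not exclude a better rate for one fixed potential, or for most values of $h$. Besides, Popov's theorem holds in any dimension, allows caustics and gives almost orthogonal families. Our improvement concerns the size of the error, for two-dimensional tori which are graphs.

\subsection{Mathematical Setting}
We write $\T=\R/2\pi\Z$ and $D=-i\partial$. For $r>0$, $\|\cdot\|_r$ is the supremum norm on the complex strip $\{|\mathrm{Im}\,x_1|,|\mathrm{Im}\,x_2|\leq r\}$ around $\T^2$. On $\Z^2$, $|\cdot|$ is the $\ell^1$ norm.

\subsubsection{Assumptions on the operator and on the torus}
Let $V$ be a real-valued analytic function on $\T^2$. We treat two cases together.

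\emph{The driven case} (D). Here $x=(q,t)$ and $H(t)=\frac12(hD_q)^2+V(q,t)$. We denote by $U(t,t')$ the propagator of $ih\partial_t\psi=H(t)\psi$ on $L^2(\T)$, and by $P=hD_t+H(t)$ the Floquet operator on $L^2(\T^2)$.

\emph{The stationary case} (S). Here $P=-\frac12h^2\Delta+V$, where $\Delta$ is the Laplacian of an analytic Riemannian metric on $\T^2$, acting on half-densities.

In both cases $P$ is essentially self-adjoint on $C^\infty(\T^2)\subset L^2(\T^2,dx)$, and
\begin{equation}
P=\tfrac12\,hD\cdot g(x)\,hD+b\cdot hD+V(x)+h^2W(x),
\end{equation}
with real analytic coefficients. In case (D), $g=\mathrm{diag}(1,0)$, $b=(0,1)$ and $W=0$. In case (S), $g$ is positive definite and $b=0$. Let $p(x,\xi)=\frac12\xi\cdot g\xi+b\cdot\xi+V$. We make three assumptions.
\begin{enumerate}[label=\textit{H.\arabic*}]
\item\label{H1} \textit{Invariant graph}: there are $a\in\R^2$, $E_0\in\R$ and a real-valued analytic function $S_0$, with $S_0-a\cdot x$ periodic, such that $p(x,\nabla S_0)=E_0$.
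\item\label{H2} \textit{Linear flow}: there are $\omega\in\R^2$ and an analytic diffeomorphism $\theta$ of $\T^2$, with $\theta(x)-x$ periodic, such that the vector field $X=g\nabla S_0+b$ satisfies $(X\cdot\nabla)\theta=\omega$. In case (D), $\theta_2=t$, so that $\omega_2=1$.
\item\label{H3} \textit{Diophantine condition}: there are $\kappa,\tau>0$ such that $|k\cdot\omega|\geq\kappa|k|^{-\tau}$ for all $k\in\Z^2\setminus\{0\}$.
\end{enumerate}
No smallness is required of $V$. By \emph{the data} we mean $\kappa$, $\tau$, a width $r>0$, an upper bound for the norms $\|\cdot\|_r$ of $g$, $V$, $W$, $\nabla S_0$, $\theta-\mathrm{id}$, $\theta^{-1}-\mathrm{id}$, and in case (S) a positive lower bound for $g$. The positive constants $c,C,h_0$ may change from line to line, but they depend only on the data and on the parameters named in each statement.

\begin{remark}[KAM theorem]\label{rk:kam}
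In case (D), fix $r_0>0$ and a Diophantine vector $\omega=(\omega_1,1)$. If $\|V\|_{r_0}$ is small enough, the KAM theorem \cite{CC,SZ} provides a real periodic solution of
\[
(\omega_1\partial_y+\partial_t)^2u+\partial_qV(y+u,t)=0,\qquad \|u\|_{r_0/2}\leq C\|V\|_{r_0}.
\]
Let $\theta$ be the inverse of $(y,t)\mapsto(y+u,t)$, and let $v=(\omega_1+\omega_1\partial_yu+\partial_tu)\circ\theta$. Then $\partial_tv+v\partial_qv+\partial_qV=0$, so that $v\,dq-(\frac12v^2+V)dt=dS_0$ for some $S_0$. Thus \ref{H1}--\ref{H3} hold with $E_0=0$ and with data independent of $V$. Moreover $\theta^{\pm1}-\mathrm{id}$ and $\nabla S_0-(\omega_1,-\frac12\omega_1^2)$ are $\O(\|V\|_{r_0})$ on a fixed strip.
\end{remark}

\subsubsection{Statement of the Main Theorems}
In case (D), given two momenta $\xi_-<\xi_+$, we set
\[
\Pi_-=\one(hD_q\leq\xi_-),\qquad \Pi_+=\one(hD_q\geq\xi_+).
\]

\begin{theorem}[Confinement]\label{th:conf}
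In case (D), assume \ref{H1}--\ref{H3}, and suppose that $\xi_-+d\leq\partial_qS_0\leq\xi_+-d$ on $\T^2$ for some $d>0$. There exist $c,h_0>0$, depending only on the data and on $d$, such that
\begin{equation}
\forall h\in(0,h_0],\ \forall t,t'\in\R,\qquad
\|\Pi_+U(t,t')\Pi_-\|\leq(1+|t-t'|)\,e^{-c/\sqrt h}.
\end{equation}
\end{theorem}

\begin{theorem}[Resonant crossing]\label{th:cross}
Let $r_0>0$ and $\xi_-<\xi_+$. There exists $K>0$ with the following property. For each large integer $m$ there are a real trigonometric polynomial $V_m$, with $\|V_m\|_{r_0}\leq e^{-m}$, and a time $0<t_m\leq e^{Km}$ such that, for $V=V_m$ and $h=2/m^2$,
\begin{equation}
\|\Pi_+U(t_m,0)\Pi_-\|\longrightarrow1\qquad(m\to\infty).
\end{equation}
\end{theorem}

Choosing a Diophantine $\omega_1\in(\xi_-,\xi_+)$ in Remark \ref{rk:kam}, we can combine the two theorems.

\begin{corollary}[Optimal exponent]
Let $r_0>0$, $\xi_-<\xi_+$, and let $\varepsilon_0>0$ be small enough. Let $t_*(h)$ be the infimum of the times $t>0$ such that $\|\Pi_+U(t,0)\Pi_-\|\geq\frac12$ for some real potential with $\|V\|_{r_0}\leq\varepsilon_0$. Then
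\[
0<\liminf_{h\to0^+}\sqrt h\,\log t_*(h)<+\infty.
\]
\end{corollary}

We now come to quasimodes. For $J\in\R^2$, let $|J|_*=|J_1|$ in case (D), and $|J|_*=\max(|J_1|,|J_2|)$ in case (S). Throughout the paper,
\[
\delta=h^{1/8},\qquad J_n=hn-a\quad(n\in\Z^2),\qquad \rho=\det d\theta>0.
\]
The functions
\begin{equation}
e_n=\frac{\rho^{1/2}}{2\pi}\,e^{\frac ih(S_0+J_n\cdot\theta)}
=\frac{\rho^{1/2}}{2\pi}\,e^{\frac ih(S_0-a\cdot\theta)}e^{in\cdot\theta},\qquad n\in\Z^2,
\end{equation}
form an orthonormal basis of $L^2(\T^2)$. The states localised on the torus are those of
\[
\mathcal L_h=\overline{\mathrm{span}}\,\{e_n \mid |J_n|_*<2\delta\}.
\]
In the next statement, $F(J,h)=E_0+\omega\cdot J+\cdots$ is the real polynomial given by Lemma \ref{lem:wkb}. It is a truncated quantum Birkhoff normal form, and the numbers $F(J_n,h)$ are the Bohr-Sommerfeld levels.

\begin{theorem}[Quasimodes]\label{th:quasi}
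In case (D) or (S), assume \ref{H1}--\ref{H3}, and let $\beta$ be any sufficiently large integer.

(1) There exist $c,h_0>0$ such that, for all $h\in(0,h_0]$ and all $n\in\Z^2$ with $|J_n|_*\leq h^{1/4}$, one can find $E\in\R$ and a unit vector $v\in\mathcal L_h\cap\mathcal D(P)$ with
\begin{equation}\label{eq:quasi}
|E-F(J_n,h)|\leq h^\beta,\qquad \|(P-E)v\|\leq e^{-c/\sqrt h}.
\end{equation}

(2) In case (D), let $(\omega_1,1)$ be Diophantine with $\xi_-<\omega_1<\xi_+$. One can choose the potentials $V_m$ of Theorem \ref{th:cross} and $C>0$ so that the following holds for the torus of Remark \ref{rk:kam}. For $m$ large and $h=2/m^2$, there is $n$ with $|J_n|_*\leq h^{1/4}$ for which no such pair $(E,v)$ satisfies \eqref{eq:quasi} with $C$ in place of $c$.
\end{theorem}

\subsection{Scheme of the Proofs}
We do not sum the normal form up to its smallest term, since this is the step at which the Diophantine exponent enters \eqref{eq:popov}. In Section \ref{sec:basis} we stop the WKB construction at a fixed order, and complete the WKB states into a Riesz basis. Near the torus, $P$ becomes a diagonal matrix plus a remainder which is only polynomially small, but whose entries decay exponentially away from the diagonal.

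At a given energy, the resonant sites are the integer points lying very close to a convex curve of size $1/h$. In Appendix \ref{apx} we bound their number by the determinant method of Bombieri and Pila \cite{BP}, together with a study of parabolas which avoids any loss in the exponent. It follows in Section \ref{sec:barrier} that they leave a gap of length $c/\sqrt h$, across which solutions decay exponentially. The idea of exploiting gaps between the resonant sites of a Floquet operator appears in Bourgain's work on Sobolev norms \cite{Bo}, and the weighted estimate is of Combes-Thomas type \cite{CT}. Section \ref{sec:upper} contains the proofs of the upper bounds, and Section \ref{sec:lower} those of their optimality.

\section{A basis of WKB states}\label{sec:basis}
\textit{We construct WKB states of a fixed high order near the torus, extend them to a basis of $L^2(\T^2)$, and estimate the matrix of $P$ in this basis.}

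\medskip
We fix an integer $\beta\geq3082$ and put $M=8(\beta+2)$. The parameter $h$ is always small enough.

\subsection{WKB Expansions near the Torus}
From now on, functions on $\T^2$ are viewed as functions of $\theta$ when we take complex norms: $\|\cdot\|_{5\gamma}$ denotes the supremum on $\{|\mathrm{Im}\,\theta_j|\leq5\gamma\}$, where $\gamma>0$ is small and independent of $h$.

\begin{lemma}[WKB expansion]\label{lem:wkb}
There are polynomials in $(J,h)$,
\[
\sigma=\sum_{2\leq|\alpha|+j\leq M}\sigma_{\alpha j}(x)J^\alpha h^j,\qquad
\widetilde F=E_0+\omega\cdot J+\sum_{2\leq|\alpha|+j\leq M}F_{\alpha j}J^\alpha h^j,
\]
with $\sigma_{\alpha j}$ periodic and analytic and $\|\sigma_{\alpha j}\|_{5\gamma}+|F_{\alpha j}|\leq C$, such that the following holds. We write $F=\mathrm{Re}\,\widetilde F$.

(1) For $|J|_*\leq1$, the phase $S=S_0+J\cdot\theta-\frac{ih}2\log\rho+\sigma$ satisfies
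\[
\big\|e^{-iS/h}P(e^{iS/h})-\widetilde F(J,h)\big\|_{5\gamma}\leq C(|J|_*+h)^{M+1}.
\]

(2) The $\sigma_{\alpha0}$ are real. In case (D), $\sigma$ and $\widetilde F-J_2$ do not depend on $J_2$.

(3) The quadratic part of $F(J,0)$ is at least $c|J|^2$ on the line $\omega\cdot J=0$.
\end{lemma}

\begin{proof}
If $S=S_0+S'$, then $e^{-iS/h}P(e^{iS/h})$ equals
\begin{equation}\label{eq:riccati}
E_0+X\cdot\nabla S'-\tfrac{ih}2\,\mathrm{div}X+\tfrac12\nabla S'\cdot g\nabla S'-\tfrac{ih}2\,\mathrm{div}(g\nabla S')+h^2W.
\end{equation}
By \ref{H2} the flow of $X$ preserves $d\theta=\rho\,dx$, that is, $X\cdot\nabla\log\rho=-\mathrm{div}X$. Hence the part of \eqref{eq:riccati} of degree one in $(J,h)$ is $\omega\cdot J$.

The part of degree $k\geq2$ is $\omega\cdot\partial_\theta\sigma_k+f_k$, where $\sigma_k$ is the part of degree $k$ of $\sigma$, and $f_k$ involves only the terms of $S'$ of lower degree. We define the part $F_k$ of degree $k$ of $\widetilde F$ as the mean of $f_k$ with respect to $\theta$, and $\sigma_k$ as the solution of mean zero of $\omega\cdot\partial_\theta\sigma_k=F_k-f_k$. By \ref{H3}, its Fourier series converges on any strip smaller than that of $f_k$, with uniform bounds. Stopping at $k=M$ gives (1).

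For $h=0$ all these equations are real. In case (D), $J_2$ enters $S'$ through the term $J_2t$, which is annihilated by $g\nabla$. This gives (2), and the uniformity of (1) in $J_2$. Finally, $F_2(J,0)$ is the mean of $\frac12\nabla(J\cdot\theta)\cdot g\nabla(J\cdot\theta)$. In case (S) this is positive definite. In case (D) it is $\frac12J_1^2$ times the mean of $\rho^2$, and the line $\omega\cdot J=0$ is spanned by $(1,-\omega_1)$. This proves (3).
\end{proof}

\subsection{Completion into a Riesz Basis}
We switch off the correction $\sigma$ away from the torus. With $\zeta(J)=\min\big(1,(2-|J|_*/\delta)_+\big)$, we define
\begin{equation}
\phi_n=h^{-1}\zeta(J_n)\,\sigma(\cdot\,;J_n,h),\qquad u_n=e^{i\phi_n}e_n\qquad(n\in\Z^2).
\end{equation}
Thus $2\pi u_n$ is the WKB state of Lemma \ref{lem:wkb} when $|J_n|_*\leq\delta$, and
\begin{equation}\label{eq:outside}
u_n=e_n\quad\text{when }|J_n|_*\geq2\delta.
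\end{equation}
For fixed $h$ there are only finitely many distinct functions $\phi_n$; in case (D) this is because $\phi_n$ depends only on $n_1$. Consequently
\[
T_s:\ell^2(\Z^2)\longrightarrow L^2(\T^2),\qquad T_sf=\sum_nf_n\,e^{is\phi_n}e_n\qquad(0\leq s\leq1)
\]
is a norm continuous family of bounded operators, and $T_0$ is unitary. We set $\A=T_1^*$, so that $(\A\psi)_n=\langle\psi,u_n\rangle$.

\begin{proposition}[Matrix of the operator]\label{prop:matrix}
The operator $\A$ is invertible, with $\|\A^{\pm1}\|\leq2$. There are a real diagonal matrix $\Lambda=\mathrm{diag}(\lambda_n)$ and a matrix $B$ such that $\psi\in L^2$ belongs to $\mathcal D(P)$ if and only if $(\Lambda+B)\A\psi\in\ell^2$, in which case $\A P\psi=(\Lambda+B)\A\psi$. For all $n,k\in\Z^2$,
\begin{equation}\label{eq:Bglobal}
|B_{nk}|\leq C(1+|J_n|_*^2)\,e^{-3\gamma|n-k|},
\end{equation}
and when $|J_n|_*\leq\delta$,
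\begin{equation}\label{eq:Blocal}
\lambda_n=F(J_n,h),\qquad |B_{nk}|\leq Ch^{\beta+2}e^{-3\gamma|n-k|},\qquad \|(P-\lambda_n)u_n\|\leq Ch^{\beta+2}.
\end{equation}
\end{proposition}

\begin{proof}
\textit{1) Almost orthogonality.} Since $\sigma(\cdot\,;J,0)$ vanishes to second order at $J=0$, the map $J\mapsto\zeta(J)\sigma(\cdot\,;J,0)$ is $C\delta$-Lipschitz for the norm $\|\cdot\|_{5\gamma}$. Its values are real on $\T^2$. Moreover $\sigma(\cdot\,;J,h)-\sigma(\cdot\,;J,0)=\O(h\delta)$ on the support of $\zeta$. Writing $\phi^*(\theta)=\overline{\phi(\bar\theta)}$, we get
\[
\|\phi_n-\phi_k^*\|_{5\gamma}\leq C\delta(1+|n-k|).
\]
For $w$ holomorphic on the strip,
\[
\langle wu_n,u_k\rangle=\frac1{(2\pi)^2}\int_{\T^2}w\,e^{i(n-k)\cdot\theta}\,e^{i(\phi_n-\phi_k^*)}\,d\theta.
\]
We move the contour to $\mathrm{Im}\,\theta_j=5\gamma\,\mathrm{sgn}(n_j-k_j)$. When $w=1$ we may first subtract $1$ from the last factor, and use $|e^z-1|\leq|z|e^{|z|}$. This yields
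\begin{equation}\label{eq:orth}
\begin{aligned}
|\langle wu_n,u_k\rangle|&\leq C\|w\|_{5\gamma}\,e^{-4\gamma|n-k|},\\
|\langle u_n,u_k\rangle-\one_{n=k}|&\leq C\delta\,e^{-4\gamma|n-k|}.
\end{aligned}
\end{equation}
The same bounds hold with $s\phi_n$ in place of $\phi_n$. Therefore $T_s^*T_s=I+\O(\delta)$ uniformly in $s$. As $T_0$ is onto, so is $T_1$, by the method of continuity. This proves the first assertion.

The expression $\sum_le^{3\gamma|l|}\sup_n|G_{n+l,n}|$ is a Banach algebra norm on matrices. For this norm the Gram matrix $G=T_1^*T_1$ is $I+\O(\delta)$, so that
\begin{equation}\label{eq:gram}
|(G^{-1})_{nk}|\leq2e^{-3\gamma|n-k|}.
\end{equation}

\textit{2) Action of $P$.} Let $\lambda_n=F(J_n,h)$ if $|J_n|_*\leq\delta$, and $\lambda_n=E_0+\omega\cdot J_n$ otherwise. Define $w_n$ by $Pu_n=(\lambda_n+w_n)u_n$. Formula \eqref{eq:riccati} gives $\|w_n\|_{5\gamma}\leq C(1+|J_n|_*^2)$. If $|J_n|_*\leq\delta$, Lemma \ref{lem:wkb} gives $w_n=i\,\mathrm{Im}\,\widetilde F(J_n,h)+\O(h^{\beta+2})$ on the strip. Since $\langle Pu_n,u_n\rangle$ is real, the constant $\mathrm{Im}\,\widetilde F(J_n,h)$ is itself $\O(h^{\beta+2})$, whence $\|w_n\|_{5\gamma}\leq Ch^{\beta+2}$.

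Every $\psi\in L^2$ can be written $\psi=T_1G^{-1}\A\psi$. Hence
\begin{equation}\label{eq:weak}
\langle\psi,Pu_n\rangle=\big((\Lambda+B)\A\psi\big)_n,\qquad B_{nk}:=\sum_l\langle u_l,w_nu_n\rangle\,(G^{-1})_{lk}.
\end{equation}
The estimates \eqref{eq:Bglobal} and \eqref{eq:Blocal} follow from \eqref{eq:orth} and \eqref{eq:gram}.

\textit{3) Domain.} If $\psi$ is smooth, the sequence $\A\psi$ is rapidly decreasing, because there are finitely many distinct $\phi_n$. By \eqref{eq:gram}, so is $G^{-1}\A\psi$. Thus the expansion of $\psi$ on the $u_n$ converges in $C^\infty$, and the $u_n$ span a core for $P$. The description of $\mathcal D(P)$ then follows from \eqref{eq:weak}.
\end{proof}

\subsection{Localisation in Momentum}
In case (D) we let $\Pi_\pm$ act on $L^2(\T^2)$, in the variable $q$. We denote by $J_{n,1}$ the first component of $J_n$.

\begin{lemma}[Localisation]\label{lem:loc}
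Under the assumptions of Theorem \ref{th:conf}, for $s\in\{0,1\}$,
\[
\|\Pi_-T_s\one_{\{J_{n,1}\geq-2\delta\}}\|+\|\Pi_+T_s\one_{\{J_{n,1}\leq2\delta\}}\|\leq Ce^{-c/h}.
\]
\end{lemma}

\begin{proof}
Since $\partial_q\theta_1=\rho>0$, we can fix $y>0$ so small that, for real $(q,t)$,
\[
\mathrm{Im}\,S_0(q+iy,t)\geq y(\xi_-+\tfrac23d),\qquad c\leq\mathrm{Im}\,\theta_1(q+iy,t)\leq5\gamma.
\]
As $\|\phi_n\|_{5\gamma}\leq C\delta^2/h$, we deduce that for $J_{n,1}\geq-2\delta$,
\[
|(e^{is\phi_n}e_n)(q+iy,t)|\leq Ce^{-y(\xi_-+d/3)/h}\,e^{-c|J_{n,1}|/h}.
\]
Let $\psi=T_sf$, with $f$ finitely supported in $\{J_{n,1}\geq-2\delta\}$. The function $e^{is\phi_n}e_n$ depends on $n_2$ only through the factor $e^{in_2t}$. Using Parseval's identity for the sum over $n_2$ and the triangle inequality for the sum over $n_1$, we obtain
\[
\|\psi(\cdot+iy,\cdot)\|\leq Ce^{-y(\xi_-+d/3)/h}\|f\|.
\]
The left hand side is $\|e^{-yD_q}\psi\|$, which is at least $e^{-y\xi_-/h}\|\Pi_-\psi\|$. This bounds the first term. The second is treated in the same way, with $-y$ in place of $y$.
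\end{proof}

\section{Resonant sites and barriers}\label{sec:barrier}
\textit{At every energy we find, close to the torus, a layer of thickness $c/\sqrt h$ in the lattice which contains no resonant site. We then show that it decouples its two sides.}

\subsection{Gaps between the Resonant Sites}
For $E\in\R$, the set of resonant sites is
\[
\mathcal R_E=\{n\in\Z^2\mid |J_n|_*\leq\delta,\ |F(J_n,h)-E|\leq h^\beta\}.
\]

\begin{lemma}[Existence of a gap]\label{lem:gap}
There is $c_1>0$ such that, with $L=c_1h^{-1/2}$, the following holds. For every $E\in\R$ there is an interval $[R-hL,R+hL]\subset[\delta/2,\delta]$ which contains none of the numbers $|J_n|_*$, $n\in\mathcal R_E$.
\end{lemma}

\begin{proof}
We may suppose that $\mathcal R_E\neq\emptyset$. We first write the level set $\{F(I-a,h)=E\}$ as a graph $I_2=f(I_1)$ over $|I_1-a_1|\leq\delta$. In case (D) this is immediate, since $F-J_2$ does not depend on $J_2$. In case (S) we have $E=E_0+\O(\delta)$ and $|\omega_2|\geq\kappa$, and we apply the implicit function theorem in a fixed neighbourhood of $I=a$. In both cases each derivative of $f$ of positive order is bounded uniformly in $(E,h)$, and $|f''|\geq c$ by Lemma \ref{lem:wkb} (3).

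Every $n\in\mathcal R_E$ satisfies $|n_2-h^{-1}f(hn_1)|\leq Ch^{\beta-1}\leq h^{3080}$. Proposition \ref{prop:count}, with $N=1/h$, gives $\#\mathcal R_E\leq Ch^{-3/8}$. Hence the numbers $|J_n|_*$ divide $[\delta/2,\delta]$ into pieces one of which has length at least $c\,\delta h^{3/8}=c\,h^{1/2}$.
\end{proof}

\subsection{Exponential Decay across a Gap}
For $\Omega\subset\Z^2$, let $\chi_\Omega=\A^{-1}\one_\Omega\A$. This is a projection of norm at most $4$. We also introduce the shell
\[
\Sigma=\{n\in\Z^2\mid\delta/2\leq|J_n|_*\leq\delta\}.
\]

\begin{proposition}[Barrier estimate]\label{prop:barrier}
There is $c_0>0$ such that, with $\mu=e^{-c_0/\sqrt h}$, the following holds. Let $z=E+i\varepsilon$ with $E\in\R$ and $\varepsilon\in\R\setminus\{0\}$, and let $R$ be given by Lemma \ref{lem:gap}. Let $\Omega$ be the set $\{|J_n|_*>R\}$ or, in case (D), the set $\{J_{n,1}>R\}$. If $\Psi\in L^2$ is such that $\A\Psi$ vanishes on $\Sigma\cup\Omega$, then $\psi=(P-z)^{-1}\Psi$ satisfies $\chi_\Omega\psi\in\mathcal D(P)$ and
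\[
\|(P-z)\chi_\Omega\psi\|\leq\mu\|\psi\|,\qquad \|\chi_\Omega\psi\|\leq\frac{\mu}{|\varepsilon|}\|\psi\|.
\]
\end{proposition}

\begin{proof}
Let $f=\A\psi$, so that $(\Lambda+B-z)f=\A\Psi$. Consider the bounded weight
\[
\varphi(n)=\gamma\Big(L-h^{-1}\big||J_n|_*-R\big|\Big)_+ ,
\]
which satisfies $|\varphi(n)-\varphi(k)|\leq\gamma|n-k|$. If $\varphi(n)>0$, then $n\in\Sigma\setminus\mathcal R_E$. For such $n$ we have $(\lambda_n-z)f_n=-(Bf)_n$ and $|\lambda_n-z|>h^\beta$, so that by \eqref{eq:Blocal}
\[
e^{\varphi(n)}|f_n|\leq Ch^2\sum_ke^{-2\gamma|n-k|}e^{\varphi(k)}|f_k|.
\]
At the other sites the weight is zero. Young's inequality gives $\|e^\varphi f\|\leq\|f\|+Ch^2\|e^\varphi f\|$, and therefore
\begin{equation}\label{eq:weighted}
\|e^\varphi f\|\leq2\|f\|.
\end{equation}

Since $\A\Psi$ vanishes on $\Omega$, we have $(\Lambda+B-z)\one_\Omega f=[B,\one_\Omega]f$. The entry $(n,k)$ of this commutator vanishes unless exactly one of $n,k$ lies in $\Omega$. In that case, for either choice of $\Omega$, both $|J_n|_*$ and $|J_k|_*$ are within $h|n-k|$ of $R$. In particular $\varphi(k)\geq\gamma L-\gamma|n-k|$, and \eqref{eq:Bglobal} yields
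\[
\big|[B,\one_\Omega]_{nk}\big|\,e^{-\varphi(k)}\leq Ce^{-\gamma L}(1+|n-k|^2)\,e^{-2\gamma|n-k|}.
\]
With \eqref{eq:weighted}, this shows that $\|(\Lambda+B-z)\one_\Omega f\|\leq Ce^{-\gamma L}\|f\|$. By Proposition \ref{prop:matrix}, $\chi_\Omega\psi\in\mathcal D(P)$ and the first estimate holds with $c_0=\gamma c_1/2$. The second follows from $\|(P-z)^{-1}\|\leq1/|\varepsilon|$.
\end{proof}

\section{Confinement and construction of the quasimodes}\label{sec:upper}
\textit{The position of the barrier depends on the energy, but it always lies in the shell $\Sigma$. This allows us to integrate the barrier estimate with respect to the energy.}

\subsection{Proof of Theorem \ref{th:conf}}
We use Howland's formula \cite{Ho},
\begin{equation}\label{eq:howland}
(e^{-isP/h}\Psi)(\cdot,t)=U(t,t-s)\Psi(\cdot,t-s).
\end{equation}
Since $U$ is strongly continuous, it implies that
\[
\|\Pi_+e^{-isP/h}\Pi_-\|=\sup_t\|\Pi_+U(t,t-s)\Pi_-\|.
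\]
It is thus enough to fix a unit vector $\Psi_0\in L^2(\T^2)$ and to bound
\[
\mathcal N(s)=\|\Pi_+e^{-isP/h}\Pi_-\Psi_0\|.
\]
We treat $s\geq0$. Negative times are handled in the same way, with the resolvent in the lower half-plane.

\textit{1) Change of projections.} Let $\chi_-=\chi_{\{J_{n,1}<-\delta\}}$ and $\chi_+=\chi_{\{J_{n,1}>\delta\}}$. Taking adjoints in Lemma \ref{lem:loc}, applied to $T_1$, we get $\|(1-\chi_-)\Pi_-\|\leq Ce^{-c/h}$. By \eqref{eq:outside}, the range of $1-\chi_+$ is orthogonal to the $e_n$ with $J_{n,1}\geq2\delta$. The same lemma, applied to $T_0$, then gives $\|\Pi_+(1-\chi_+)\|\leq Ce^{-c/h}$. Setting $\Psi=\chi_-\Pi_-\Psi_0$, we obtain
\begin{equation}\label{eq:change}
\mathcal N(s)\leq\|\chi_+e^{-isP/h}\Psi\|+Ce^{-c/h}.
\end{equation}

\textit{2) Estimate on average in time.} Let $0<\varepsilon\leq h$ and $E\in\R$. Proposition \ref{prop:barrier} applies to $\Psi$ with $\Omega=\{J_{n,1}>R\}$, and $\chi_+=\chi_+\chi_\Omega$. Hence
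\[
\|\chi_+(P-E-i\varepsilon)^{-1}\Psi\|\leq\frac{4\mu}\varepsilon\|(P-E-i\varepsilon)^{-1}\Psi\|.
\]
For any bounded operator $Y$, Plancherel's formula reads
\[
\int_0^\infty e^{-2\varepsilon s/h}\|Ye^{-isP/h}\Psi\|^2ds=\frac h{2\pi}\int_\R\|Y(P-E-i\varepsilon)^{-1}\Psi\|^2dE.
\]
We use it with $Y=\chi_+$ and with $Y=I$. Together with \eqref{eq:change}, this gives
\begin{equation}\label{eq:average}
\int_0^\infty e^{-2\varepsilon s/h}\mathcal N(s)^2ds\leq C\mu^2h\,\varepsilon^{-3}.
\end{equation}

\textit{3) Estimate at a given time.} The projection $\Pi_+$ commutes with $P_0=P-V$, and $\|e^{-isP/h}-e^{-isP_0/h}\|\leq C|s|/h$. Therefore $\mathcal N$ is $C/h$-Lipschitz. Given $s_0\geq0$, it follows that $\mathcal N\geq\mathcal N(s_0)/2$ on a subinterval of $[s_0,s_0+1]$ of length $c\,h\,\mathcal N(s_0)$. With $\varepsilon=h/(1+s_0)$, the estimate \eqref{eq:average} yields
\[
h\,\mathcal N(s_0)^3\leq C\mu^2h^{-2}(1+s_0)^3.
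\]
Thus $\mathcal N(s_0)\leq Ch^{-1}\mu^{2/3}(1+s_0)$, which proves the theorem with $c=c_0/2$. \qed

\subsection{Proof of Theorem \ref{th:quasi} (1)}
Let $\Psi=\A^{-1}\one_{\{n\}}$, so that $\|\Psi\|\leq2$ and $\langle\Psi,u_n\rangle=1$. Let $\mathcal I=[\lambda_n-h^\beta,\lambda_n+h^\beta]$. By \eqref{eq:Blocal}, $\|u_n-\one_{\mathcal I}(P)u_n\|\leq Ch^2$. As $\|u_n\|\leq2$, we infer that $\|\one_{\mathcal I}(P)\Psi\|\geq\frac14$. With $\varepsilon=\mu^{1/2}\leq h^\beta$, the spectral theorem gives
\[
\int_{\mathcal I}\|(P-E-i\varepsilon)^{-1}\Psi\|^2dE\geq\frac1{16}\inf_{\lambda\in\mathcal I}\int_{\mathcal I}\frac{dE}{(E-\lambda)^2+\varepsilon^2}\geq\frac c\varepsilon.
\]
We can therefore choose $E\in\mathcal I$ such that $\psi=(P-E-i\varepsilon)^{-1}\Psi$ has norm at least $c\,\varepsilon^{-1/2}$.

Since $|J_n|_*<\delta/2$, Proposition \ref{prop:barrier} applies with $\Omega=\{k\mid|J_k|_*>R\}$. The vector $v=\psi-\chi_\Omega\psi$ belongs to $\mathcal D(P)$, satisfies $\|v\|\geq\frac12\|\psi\|$, and
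\[
\|(P-E)v\|\leq\varepsilon\|v\|+\|\Psi\|+\mu\|\psi\|\leq C\mu^{1/4}\|v\|.
\]
Finally $v$ is orthogonal to $u_k$ for all $k\in\Omega$, so that $v\in\mathcal L_h$ by \eqref{eq:outside}. It only remains to normalise $v$. \qed

\begin{remark}[Shnirelman doublets]
In case (S), $\bar v$ is a quasimode with the same energy and the same error as $v$. Since $v\in\mathcal L_h$, we have $(hD-\nabla S_0)v=\O(\delta)$ in $L^2$, and $\nabla S_0$ does not vanish by \ref{H2}. An integration by parts then gives $\langle v,\bar v\rangle=\int v^2=\O(\delta)$. Hence $P$ has at least two eigenvalues, counted with multiplicity, within $2e^{-c/\sqrt h}$ of $E$. This quantifies the asymptotic degeneracy described in Shnirelman's addendum to \cite{La}.
\end{remark}

\section{Quantum resonances and conclusion}\label{sec:lower}
\textit{For $h=2/m^2$, the parabola $n_2+hn_1^2/2=0$ contains integer points spaced by $m$. We couple them into a chain which crosses the torus, and deduce that the exponent $1/2$ is optimal.}

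\subsection{Proof of Theorem \ref{th:cross}}
Fix $\xi_0<\xi_-$ and $\xi_1>\xi_+$, and let $j_0=\lfloor m\xi_0/2\rfloor$, $j_1=\lfloor m\xi_1/2\rfloor$. We use the couplings of the perfect transfer chain of Christandl, Datta, Ekert and Landahl \cite{CDEL}:
\[
d_j=\sqrt{(j-j_0+1)(j_1-j)}\quad\text{for }j_0\leq j<j_1,\qquad d_j=0\quad\text{otherwise}.
\]
We define
\begin{equation}
V_m(q,t)=\eta\sum_jd_j\cos\big(mq-(2j+1)t\big),\qquad \eta=e^{-Km}.
\end{equation}
All the frequencies are $\O(m)$ and $\sum d_j=\O(m^2)$. We can thus fix $K$ so that $\|V_m\|_{r_0}\leq e^{-m}$ for large $m$.

Let $\mathcal H\subset L^2(\T)$ be the closed span of the plane waves $\psi_j=(2\pi)^{-1/2}e^{imjq}$, $j\in\Z$. It is invariant under the evolution. For $h=2/m^2$ we have
\[
hD_q\psi_j=\frac{2j}m\psi_j,\qquad \tfrac12(hD_q)^2=hQ\ \text{ on }\mathcal H,\quad\text{where }Q\psi_j=j^2\psi_j.
\]
On $\mathcal H$ we write $U(t,t')=e^{-itQ}\widetilde U(t,t')e^{it'Q}$. Then $i\partial_t\widetilde U=Y(t)\widetilde U$, where
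\[
Y(t)=h^{-1}e^{itQ}V_m(\cdot,t)e^{-itQ}
\]
is self-adjoint, $2\pi$-periodic, and of norm $\O(\eta m^4)$. Since $(j+1)^2-j^2=2j+1$, its mean over a period is $\frac\eta hZ$, with
\[
Z\psi_j=\tfrac12\big(d_j\psi_{j+1}+d_{j-1}\psi_{j-1}\big).
\]
On the span of $\psi_{j_0},\dots,\psi_{j_1}$, this is the standard matrix of the first component of a spin $(j_1-j_0)/2$. A rotation of angle $\pi$ about the first axis reverses the third component. More precisely,
\begin{equation}\label{eq:flip}
e^{-i\pi Z}\psi_j=(-i)^{j_1-j_0}\psi_{j_0+j_1-j}\qquad(j_0\leq j\leq j_1).
\end{equation}

By Dyson's expansion, $\widetilde U(t+2\pi,t)=e^{-2\pi i\eta Z/h}+\O(\eta^2m^8)$. For $0\leq s\leq2\pi$, both $\widetilde U(t+s,t)$ and $e^{-is\eta Z/h}$ are $I+\O(\eta m^4)$. Let $t_m=\pi h/\eta$, which is at most $e^{Km}$ for large $m$. All the operators being unitary, the errors of the successive periods add up, and
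\begin{equation}\label{eq:transfer}
\widetilde U(t+t_m,t)=e^{-i\pi Z}+\O(\eta m^8)\quad\text{on }\mathcal H,\text{ uniformly in }t.
\end{equation}
In particular $U(t_m,0)\psi_{j_0}$ equals $\psi_{j_1}+o(1)$ up to a phase. For large $m$ we have $\Pi_-\psi_{j_0}=\psi_{j_0}$ and $\Pi_+\psi_{j_1}=\psi_{j_1}$, and the theorem follows. \qed

\subsection{Proof of Theorem \ref{th:quasi} (2)}
In the previous construction we choose $\xi_0,\xi_1$ such that $\xi_0+\xi_1\neq2\omega_1$.

\textit{1) Choice of the level.} For $V=0$, the recursion of Lemma \ref{lem:wkb} gives $\sigma=0$ and $F(J_n,h)=hn_2+\frac12(hn_1)^2$. For $V=V_m$, Remark \ref{rk:kam} and an induction on the degree show that $a$ and the coefficients of $\sigma$ and $F$ differ from those of the free case by $\O(e^{-m})$. Let $j$ be an integer nearest to $m\omega_1/2$, and $n=(mj,-j^2)$. Then $|J_n|_*\leq h^{1/4}$ and $F(J_n,h)=\O(e^{-m})$.

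It is therefore enough to prove that, for large $m$, there is no unit vector $v\in\mathcal L_h\cap\mathcal D(P)$ with
\[
\|(P-E)v\|\leq\eta^2=e^{-2\sqrt2K/\sqrt h}\quad\text{for some }|E|\leq h^3.
\]
Suppose that such vectors exist for infinitely many $m$.

\textit{2) Shape of the quasimode.} The eigenvalues $h(k_2+k_1^2/m^2)$, $k\in\Z^2$, of $P_0=P-V_m$ belong to $\frac{h^2}2\Z$, and they vanish only if $m$ divides $k_1$. Thus $\ker P_0$ consists of the functions $e^{-itQ}f$ with $f\in\mathcal H$. Since $\|P_0v\|\leq2h^3$, there is $f\in\mathcal H$ such that $v=e^{-itQ}f+\O(h)$ in $L^2(\T^2)$.

Fix a small $d>0$. We have $v\in\mathcal L_h$, and $\partial_qS_0\to\omega_1$ uniformly. Lemma \ref{lem:loc}, applied to $T_0$ and to the momenta $\omega_1\pm d$, shows that $f$ is, up to $o(1)$, a combination of the $\psi_l$ with $|2l/m-\omega_1|<d$.

\textit{3) Contradiction.} By \eqref{eq:howland} and \eqref{eq:transfer},
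\[
e^{-it_mP/h}v=e^{-itQ}e^{-i\pi Z}f+o(1).
\]
By \eqref{eq:flip}, up to $o(1)$, this function has its momenta within $2d$ of $\xi_0+\xi_1-\omega_1\neq\omega_1$. If $d$ is small enough, its scalar product with $v$ tends to $0$. On the other hand,
\[
\|e^{-it_mP/h}v-e^{-it_mE/h}v\|\leq t_m\eta^2/h=\pi\eta\longrightarrow0.
\]
This contradiction ends the proof. \qed

\appendix
\section{Integer points near a convex curve}\label{apx}

\subsection{Statement of the result}
Bombieri and Pila \cite{BP} proved that the dilate by $N$ of a smooth strictly convex arc contains $\O(N^{1/2+\epsilon})$ integer points, and Huxley \cite{Hu} adapted their method to points close to a curve. We need a local bound, with density $N^{-1/2}$ and without the factor $N^\epsilon$. We assume a lower bound on the curvature; the square-root bound can fail for smooth convex arcs whose curvature degenerates \cite[Section 8]{C4}.

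\begin{proposition}\label{prop:count}
Let $N\geq1$, $K\geq1$, and let $I$ be an interval of length $2N^{-1/8}$. Let $f:I\to\R$ be smooth, with $|f''|\geq1/K$ and $|f^{(k)}|\leq K$ for $1\leq k\leq231$. Then the set
\[
\mathcal Z=\{(x,y)\in\Z^2\mid x/N\in I,\ |y-Nf(x/N)|\leq N^{-3080}\}
\]
has at most $CN^{3/8}$ elements, where $C$ depends only on $K$.
\end{proposition}

We use two known results, valid for every $\epsilon>0$.
\begin{enumerate}[label=(\alph*)]
\item An absolutely irreducible plane curve of degree $d\geq2$ has $\O_{d,\epsilon}(N^{1/d+\epsilon})$ integer points in a square of side $N\geq1$, uniformly in its coefficients \cite{BP}.
\item If $\Delta$ and $k$ are nonzero integers, the equation $X^2-\Delta Y^2=k$ has $\O_\epsilon(|\Delta kH|^\epsilon)$ integer solutions with $|X|,|Y|\leq H$, for $H\geq1$ \cite[Lemma 3.5]{VW}.
\end{enumerate}

We may assume that $N$ is large and, after an integer translation, that $(0,0)\in\mathcal Z$. The points of $\mathcal Z$ have distinct integer abscissae. By the mean value theorem, the divided differences formed with any points of $\mathcal Z$ satisfy
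\begin{equation}\label{eq:divided}
\frac cN\leq\big|y[x_1,x_2,x_3]\big|\leq\frac CN,\qquad \big|y[x_1,x_2,x_3,x_4]\big|\leq\frac C{N^2}.
\end{equation}
In particular no three points of $\mathcal Z$ are collinear.

\subsection{Two lemmas on parabolas}

\begin{lemma}[Quadratic congruences]\label{lem:cong}
Let $q\geq1$ be an integer and let $Q\in\Z[X]$ have degree two and leading coefficient $A$. There are an integer $\ell\geq1$ and a set $\mathcal S$ of prime divisors of $q$ such that:
\begin{enumerate}
\item the solutions of $Q(X)\equiv0\pmod q$ form at most $2^{\#\mathcal S}$ classes modulo $\ell$;
\item $A\ell^2/q$ is an integer divisible by every prime of $\mathcal S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p^e$ be the exact power of a prime $p$ dividing $q$, and let $\alpha,\alpha'$ be the roots of $Q$ in $\overline{\Q}_p$. The congruence modulo $p^e$ reads
\[
|X-\alpha|_p\,|X-\alpha'|_p\leq R,\qquad R:=p^{-e}/|A|_p.
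\]
If $|\alpha-\alpha'|_p\leq\sqrt R$, this inequality defines one disc, of radius $\sqrt R$. Otherwise it defines two discs, of radius $R/|\alpha-\alpha'|_p<\sqrt R$, and we put $p$ in $\mathcal S$.

Let $k\geq0$ be the least integer such that $p^{-k}$ does not exceed the radius. The intersection of each disc with $\Z$ is empty or is one class modulo $p^k$. Moreover $|Ap^{2k}|_p\leq p^{-e}$, with strict inequality if $p\in\mathcal S$. We conclude by the Chinese remainder theorem, with $\ell=\prod p^k$.
\end{proof}

\begin{lemma}[Spacing along a parabola]\label{lem:space}
Let $z(k)=z_0+kz_1+k^2Gw$ parametrise a parabola, where $z_0,z_1\in\R^2$, $G\in\Z\setminus\{0\}$ and $w\in\Z^2\setminus\{0\}$. Then
\[
\#\{k\in\Z\mid z(k)\in\mathcal Z\}\leq C\big(1+N^{3/8}|G|^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
We split $\R$ into two half-lines on which the abscissa $x(k)$ of $z(k)$ is strictly monotone. Let $k_1<k_2<k_3<k_4$ be integers in one of them, with $z(k_i)=(x_i,y_i)\in\mathcal Z$. The abscissae of $\mathcal Z$ lie in an interval of length $2N^{7/8}$, so it suffices to show that
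\begin{equation}\label{eq:four}
|G|\leq C|x_4-x_1|^2/N.
\end{equation}
Let $s_{ij}=(x_j-x_i)/(k_j-k_i)$. These numbers all have the same sign, and $s_{ij}$ is an affine function of $k_i+k_j$ with slope $Gw_1$. Note that $|s_{14}|\leq|x_4-x_1|$.

If $w_1=0$, then $y[x_1,x_2,x_3]=Gw_2/s_{14}^2$, and \eqref{eq:four} follows from \eqref{eq:divided}.

Suppose that $w_1\neq0$. Computing the area of the triangle $z(k_i),z(k_j),z(k_l)$ in terms of the parameters and in terms of the abscissae, we find
\[
s_{ij}\,s_{il}\,s_{jl}\;y[x_i,x_j,x_l]=G\det(z_1,w).
\]
We compare the triples $(1,2,3)$ and $(2,3,4)$. By \eqref{eq:divided},
\[
\frac{s_{12}}{s_{34}}\cdot\frac{s_{13}}{s_{24}}=\frac{y[x_2,x_3,x_4]}{y[x_1,x_2,x_3]}=1+\O\Big(\frac{|x_4-x_1|}N\Big).
\]
The two factors on the left are positive and lie on the same side of $1$, because $|s_{ij}|$ is monotone in $k_i+k_j$. Hence $s_{12}/s_{34}=1+\O(|x_4-x_1|/N)=1+o(1)$. As $s_{14}$ lies between $s_{12}$ and $s_{34}$, we obtain
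\[
|G|\leq|Gw_1|(k_3+k_4-k_1-k_2)=|s_{34}-s_{12}|\leq C|s_{14}|\,\frac{|x_4-x_1|}N,
\]
which gives \eqref{eq:four}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:count}}
\textit{1) The determinant method.} There are $231$ monomials $x^iy^j$ of degree at most $20$, and the sum of their degrees is $3080$. Take $231$ points $(x_k,y_k)$ of $\mathcal Z$, and put $s_k=x_k/N$. Then
\[
\det\big(x_k^iy_k^j\big)=N^{3080}\Big(\det\big(s_k^if(s_k)^j\big)+\O(N^{-3081})\Big).
\]
The determinant on the right is the product of $\prod_{k<l}(s_l-s_k)$ and of a determinant of divided differences of the functions $s^if(s)^j$, of order at most $230$. It is therefore $\O(N^{-26565/8})$, and $26565/8>3081$. So the left hand side is an integer of size $\O(1/N)$, and it vanishes.

The matrix of these monomials evaluated on $\mathcal Z$ thus has rank less than $231$. In other words, $\mathcal Z$ is contained in the zero set of a nonzero polynomial of degree at most $20$ with rational coefficients. It remains to count the points of $\mathcal Z$ on each of its irreducible factors over $\Q$.

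\textit{2) Factors other than parabolas.} If a factor is not absolutely irreducible, its rational zeros lie on two distinct conjugate curves, and there are $\O(1)$ of them by B\'ezout's theorem. A line contains at most two points of $\mathcal Z$. By (a), an absolutely irreducible factor of degree at least three contributes $\O(N^{1/3+\epsilon})=\O(N^{3/8})$ points.

We are left with a nonsingular conic, which we may assume to contain five points of $\mathcal Z$. These points determine it, so it has an equation with integer coefficients of size $N^{\O(1)}$. Suppose that its quadratic part is nondegenerate. Completing the squares, we map the points to be counted injectively to solutions of an equation as in (b), with $\Delta$, $k$, $H$ of size $N^{\O(1)}$. They number $\O(N^\epsilon)$.

\textit{3) Parabolas.} In the remaining case the quadratic part is a multiple of $X^2$, where $X$ is a primitive integer linear form. We complete $X$ into a unimodular system of coordinates $(X,Y)$, with coefficients of size $N^{\O(1)}$. The conic becomes $qY=Q(X)$, with $Q$ as in Lemma \ref{lem:cong} and $1\leq q\leq N^{\O(1)}$.

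Each class $X=X_0+\ell k$ given by that lemma yields a parametrisation as in Lemma \ref{lem:space}, with $G=A\ell^2/q$. The parabola therefore contains at most
\[
C\,2^{\#\mathcal S}\big(1+N^{3/8}|G|^{-1/2}\big)
\]
points of $\mathcal Z$. Now $2^{\#\mathcal S}$ is at most the number of divisors of $q$, which is $\O(N^\epsilon)$. Also $2^{\#\mathcal S}\leq C\prod_{p\in\mathcal S}\sqrt p\leq C|G|^{1/2}$. The total is $\O(N^{3/8})$, as required. \qed

\end{document}
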